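\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\em Proof.}~~}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
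\title{On generic convergence for strongly competing systems:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Lotka--Volterra competition-diffusion systems with any number of species, arbitrary diffusion coefficients and inhomogeneous Dirichlet boundary conditions, in any dimension $N\ge2$. If the matrix of competition coefficients is symmetrizable, then for an open dense set of boundary data, among those whose segregated limit is not zero, and for all large competition rates, there are finitely many stationary states, all of them are hyperbolic, and every non-negative solution converges exponentially to one of them. No non-degeneracy is assumed: we identify the linearisation of the limiting free-boundary problem, in the presence of multiple junctions, and prove that it is generically invertible. Symmetrizability is also necessary. For every other matrix there are a domain, a logistic growth law and an open set of boundary data for which open sets of solutions oscillate for ever, at all large competition rates.
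\end{abstract}

\section{Introduction}
This paper determines when strong competition forces the system
\begin{equation}\label{intro}
\begin{array}{rcll}
\partial_tu_i&=&d_i\Delta u_i+f_i(u_i)-ku_i\sum_{j\ne i}b_{ij}u_j&\mbox{in }\Omega,\\[3pt]
u_i&=&\varphi_i\ \ge\ 0&\mbox{on }\pO,
\end{array}\qquad i=1,\dots,m,
\end{equation}
to have simple long-time dynamics. Here $u_1,\dots,u_m$ are population densities in a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$, the constants $d_i$ and $b_{ij}$ are positive, and $k$ is large. As $k\to\infty$ the species segregate. The question is whether, for large but finite $k$, they also settle down as $t\to\infty$.

Dancer and Zhang \cite{DZ} proved convergence for two species with homogeneous boundary conditions. Crooks, Dancer and Hilhorst \cite{CDH} did so for (\ref{intro}) with $m=2$ and $d_1=d_2$, and Dancer, Wang and Zhang \cite{DWZ} treated many species with symmetric competition. All these theorems are conditional: their hypotheses include non-degeneracy of the stationary solutions of a limit problem. For two species the limit problem is a scalar equation, and it is shown in \cite{CDH} that the hypothesis holds for generic boundary data. For three or more species the limit is a system of differential inequalities whose free boundary has multiple junctions, and we know of no earlier proof that its solutions are generically non-degenerate.

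Call $(b_{ij})$ {\em symmetrizable} if $c_ib_{ij}=c_jb_{ji}$ for some $c_1,\dots,c_m>0$. Taking $c_1=1$ and $c_i=b_{1i}/b_{i1}$ shows that this is equivalent to
\begin{equation}\label{cycle}
b_{ij}b_{jl}b_{li}=b_{ji}b_{lj}b_{il}\qquad\mbox{for all distinct }i,j,l .
\end{equation}
We prove that (\ref{cycle}) is exactly the condition for generic simple dynamics. If it holds, then whatever $m$, $\Omega$, $d_i$ and $f_i$ are, for an open dense set of boundary data and all large $k$, {\em every} non-negative solution of (\ref{intro}) converges exponentially to one of finitely many hyperbolic stationary states (Theorem \ref{main}). If it fails, then already with equal diffusion and logistic growth there are a domain and an open set of boundary data for which, for all large $k$, an open set of initial data gives oscillating solutions (Theorem \ref{osc}).

We make two comments on these statements. First, the boundary data need not be segregated. A boundary layer replaces $\varphi$ by segregated data $P\varphi$, and genericity is understood among data with $P\varphi\not\equiv0$. For $m=2$ this is the hypothesis $b_{21}\varphi_1-b_{12}\varphi_2\not\equiv0$ of \cite{CDH}, and for segregated data it just says that $\varphi\not\equiv0$. Second, rotating waves are known for certain asymmetric systems, both in the limit $k=\infty$ \cite{STVZ,SVZ} and at finite $k$ \cite{LT}. What Theorem \ref{osc} adds is that oscillation occurs for {\em every} matrix violating (\ref{cycle}), and survives perturbation of the data uniformly in $k$.

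The overall plan, an energy argument followed by an analysis near each limit state, is that of \cite{DZ,CDH,DWZ}. We take the use of Kato's inequality from \cite{DZ,WZ}, the limiting inequalities from \cite{CTV}, and the regularity theory of the free boundary from \cite{CKL,TT}. Sections 2 and 3 contain the energy argument. The main work is in Section 4. There we show that the linearisation at a segregated state is a Schr\"odinger operator acting on functions that are defined locally up to sign, like the two-valued harmonic functions of \cite{Ta}. This requires two things. One is that the singular part of the free boundary has zero capacity. For optimal partitions and harmonic maps into trees this follows from \cite{Al}; we give a direct proof for general $f_i$. The other is a transmission condition across the interfaces. We obtain it without any analysis of the transition layer, by comparing solutions with their translates, much as solutions of conservation laws are compared with constants in \cite{Kr}. Section 5 deduces convergence when the limit states are non-degenerate. Section 6 proves that they generically are. As in \cite{ST,CDH} we perturb the boundary data and use unique continuation, but segregated states do not lie in a linear space, and the area formula takes the place of the Sard--Smale theorem. (A different generic property, concerning the junctions of planar harmonic configurations, is studied in \cite{LMNS}.) Section 7 constructs the oscillations, using the covering-space device of \cite{TVZ,STVZ}.

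\section{Formulation of the problem and the segregated limit}
Let $\Omega\subset\R^N$, $N\ge2$, be bounded, connected, open and smooth, and let $m\ge2$. We denote problem (\ref{intro}) by $(P_k)$ and assume throughout that
\begin{description}
\item[(a)] $f_i\in C^1[0,\infty)$, $f_i(0)=0$ and $f_i(s)<0$ for all large $s$;
\item[(b)] $d_i>0$, and $b_{ij}>0$ for $i\ne j$;
\item[(c)] $\varphi$ belongs to the set $\mM$ of Lipschitz maps $\pO\to[0,\infty)^m$, which we equip with the supremum norm.
\end{description}
Solutions are always non-negative, continuous up to the boundary and classical in the interior. By standard theory, each continuous non-negative initial datum with boundary values $\varphi$ gives a unique global solution. Its components are eventually bounded by a constant $M$, which is independent of $k$ and of the initial datum, and locally uniform in $\varphi$. Its omega-limit set in $C(\clo)$ is non-empty and compact, and is a union of {\em entire} solutions, by which we mean solutions defined and bounded by $M$ for all $t\in\R$.

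In Sections 2--6 we suppose that $(b_{ij})$ is symmetrizable. Replacing $u_i$ by $c_id_iu_i$, and renaming $f_i$, $b_{ij}$ and $\varphi_i$, we may then write $(P_k)$ as
\begin{equation}\label{sys}
\tau_i\partial_tu_i-\Delta u_i=f_i(u_i)-\mu_i,\qquad \mu_i:=ku_i\sum_{j\ne i}b_{ij}u_j,\qquad b_{ij}=b_{ji},
\end{equation}
where $\tau_i=1/d_i$. Let $L$ be a Lipschitz constant for the $f_i$ on $[0,M]$. For $z\in\R^m$ put
\[
|z|=\sum_i|z_i|,\qquad |z|_\tau=\sum_i\tau_i|z_i|,\qquad \hat z_i=z_i-\sum_{j\ne i}z_j,
\]
and let $\T=\{z\in[0,\infty)^m:z_iz_j=0\mbox{ for }i\ne j\}$. Maps into $\T$ are called {\em segregated}. Symmetry gives $\hat\mu_i\le0$. We write $|\nabla u|^2=\sum_i|\nabla u_i|^2$ and $\delta(x)=\dist(x,\pO)$, denote the norm of $L^1(\Omega)$ by $\|\cdot\|_1$, and let $H[g]$ be the harmonic function with boundary values $g$.

The difference $h=u-\tilde u$ of two solutions satisfies
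\begin{equation}\label{lin}
\tau_i\partial_th_i-\Delta h_i=q_ih_i-k\sum_{j\ne i}b_{ij}(\bar u_jh_i+\bar u_ih_j),
\end{equation}
where $\bar u=(u+\tilde u)/2$ and $q_i$ is a difference quotient of $f_i$. The linearisation of $(P_k)$ has the same form. Multiply by $\operatorname{sign}h_i$ and sum. The terms containing $k$ have the right sign, by symmetry, so Kato's inequality gives
\begin{equation}\label{kato}
\partial_t|h|_\tau-\Delta|h|\le L|h| .
\end{equation}
If $h=0$ on $\pO$, it follows that
\begin{equation}\label{contr}
\|h(t)\|_1\le Ce^{C(t-s)}\|h(s)\|_1\qquad(t\ge s),
\end{equation}
with $C$ independent of $k$.

\begin{lemma}\label{avg}
Let $h$ be bounded on $\Omega\times\R$ and satisfy (\ref{kato}) and $\sup_t\|h(t)\|_1\le1$. Suppose that $|h|$ takes continuous, time-independent boundary values $g$. Then for every $t_0$,
\[
R(x):=\frac12\int_\R e^{-|t-t_0|}|h(x,t)|\,dt\le H[g](x)+C\delta(x),
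\]
where $C$ depends only on $\Omega$, $L$, the $\tau_i$ and $\max g$.
\end{lemma}
\pf By (\ref{kato}), $-\Delta R\le CR$, so $R\le H[g]+C(-\Delta)^{-1}R$. Since $\|R\|_1\le1$, finitely many iterations bound $R$ in $L^\infty$, and one more gives the result.\qed

We next describe the boundary layer.

\begin{lemma}\label{layer}
For $p\in[0,\infty)^m$, the problem $U_i''=U_i\sum_{j\ne i}b_{ij}U_j$ on $(0,\infty)$, $U(0)=p$, has a unique bounded non-negative solution. Each $U_i$ is non-increasing. The limit $Pp:=U(\infty)$ lies in $\T$, and
\[
|Pp-Pp'|\le|p-p'|,\qquad P(\lambda p)=\lambda Pp\quad(\lambda>0),\qquad Pp=p\quad(p\in\T).
\]
\end{lemma}
\pf Schauder's theorem gives a solution on $(0,l)$ with $U(l)=0$ and $0\le U_i\le p_i$; let $l\to\infty$. Each $U_i$ is convex and bounded, hence non-increasing, and the equation forces $U(\infty)\in\T$. For two solutions, $|U-\tilde U|$ is bounded, and convex by the computation leading to (\ref{kato}), so it is non-increasing too. This gives uniqueness and the Lipschitz bound. Finally, $\lambda U(\sqrt\lambda\,y)$ is a solution, and so is each constant in $\T$.\qed

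Let $\psi:\pO\to\T$ be Lipschitz. Extending it constantly along normals and multiplying by a cut-off gives a Lipschitz extension $\Psi:\clo\to\T$.

\begin{definition}
A {\em limit orbit} with boundary values $\psi$ is a segregated $u\in C(\R;L^1(\Omega))$ with $|u|\le M$ such that the distributions $\mu_i:=f_i(u_i)-\tau_i\partial_tu_i+\Delta u_i$ satisfy
\begin{equation}\label{ineq}
\mu_i\ge0,\qquad \hat\mu_i\le0\qquad(i=1,\dots,m),
\end{equation}
and such that, for every bounded interval $I$,
\begin{equation}\label{trace}
\lim_{\ep\to0}\ \frac1\ep\int_I\int_{\{\delta<\ep\}}|u-\Psi|=0 .
\end{equation}
The set of time-independent limit orbits is denoted by $\mS(\psi)$.
\end{definition}

\begin{lemma}\label{compact}
Let $k_n\to\infty$, $T_n\to\infty$ and $\varphi^n\to\varphi$ in $\mM$. Let $u^n$ solve $(P_{k_n})$ for $t>-T_n$, with data $\varphi^n$ and $u_i^n\le M$. Then a subsequence converges in $C_{\rm loc}(\R;L^1(\Omega))$ to a limit orbit $u$ with boundary values $\psi=P\varphi$, and $\nabla u^n\to\nabla u$ in $L^1_{\rm loc}(\Omega\times\R)$.
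\end{lemma}
\pf Testing (\ref{sys}) with a cut-off shows that $\mu_i^n$ is bounded in $L^1_{\rm loc}$. The heat kernel and its gradient are locally integrable, so $u^n$ and $\nabla u^n$ are relatively compact in $L^1_{\rm loc}$. Any limit is segregated and satisfies (\ref{ineq}). By (\ref{contr}),
\[
\|u^n(t+s)-u^n(t)\|_1\le C\int_{t-1}^t\|u^n(r+s)-u^n(r)\|_1\,dr,
\]
which gives equicontinuity in time.

To prove (\ref{trace}), fix $x_0\in\pO$, let $U$ be the profile with $U(0)=\varphi(x_0)$, and work in a collar $A=\{\delta<\delta_0\}$ in which $\delta$ is smooth. Apply Kato's inequality to $u^n-U(\sqrt{k_n}\delta)$ and integrate over $I$. Then $R_n=\int_I|u^n-U(\sqrt{k_n}\delta)|\,dt$ satisfies
\[
-\Delta R_n\le C+Ce_n\quad\mbox{in }A,\qquad e_n:=\sqrt{k_n}\,|U'(\sqrt{k_n}\delta)| .
\]
Since $U'$ is integrable, $\int_A\delta e_n\to0$, so the Green potential of $e_n$ tends to zero in $L^1(A)$. Hence $\int_I|u-\psi(x_0)|\,dt$ is bounded by the solution of $-\Delta R=C$ in $A$ which equals $|I|\,|\varphi-\varphi(x_0)|$ on $\pO$ and a large constant on $\{\delta=\delta_0\}$. This solution vanishes at $x_0$ and is H\"older continuous, uniformly in $x_0$. Now (\ref{trace}) follows.\qed

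Let $\mV$ be the set of segregated $v\in H^1(\Omega)$ with $|v|\le M$ and trace $\psi$, and put
\[
J(v)=\int_\Omega e(v),\qquad e(v)=\frac12|\nabla v|^2-F(v),\qquad F(v)=\sum_i\int_0^{v_i}f_i .
\]
With $J=\infty$ outside $\mV$, this energy is lower semicontinuous on $L^1(\Omega)$ and has compact sublevel sets. We show that it decreases along limit orbits by means of a variational inequality of the type used in \cite{AGS}. For $u,v\in\T$ set
\[
D(u,v)=\sum_i\tau_i\Big(\frac12u_i^2-u_i\hat v_i+\frac12v_i^2\Big).
\]
Whether or not $u$ and $v$ lie on the same branch of $\T$, this is comparable to $|u-v|^2$. Write $\mD=\int_\Omega D$.

\begin{lemma}\label{energy}
Let $u$ be a limit orbit and $j(t)=J(u(t))$. For $v\in\mV$ and $s<t$,
\begin{equation}\label{evi}
e^{-C(t-s)}\mD(u(t),v)+\int_s^te^{-C(r-s)}\big(j(r)-J(v)\big)\,dr\le\mD(u(s),v).
\end{equation}
The function $j$ is bounded and non-increasing, and $u$ is constant on any interval on which $j$ is. As $t\to\pm\infty$, $u(t)$ has limit points in $L^1(\Omega)$, and each of them belongs to $\mS(\psi)$ and has energy $j(\pm\infty)$.
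\end{lemma}
\pf Bounded subsolutions have gradients in $L^2_{\rm loc}$. For $0\le\chi\in C_c^\infty(\Omega)$ we may therefore, after mollification, test the two inequalities in (\ref{ineq}) with $\chi u_i$ and $\chi v_i$ respectively. As $\sum\hat\mu_iv_i=\sum\mu_i\hat v_i$, their difference amounts to testing $\mu_i$ with $\chi(u_i-\hat v_i)$. Almost everywhere, $\sum\nabla u_i\cdot\nabla\hat v_i\le|\nabla u||\nabla v|$. Also $F$ is $C^{1,1}$ on the line formed by any two branches of $\T$, so $\sum f_i(u_i)(u_i-\hat v_i)\le F(u)-F(v)+CD(u,v)$. Hence
\begin{equation}\label{local}
\frac d{dt}\int\chi D+\int\chi\,\big(e(u)-e(v)\big)\le C\int\chi D+\mathcal R,\qquad
\mathcal R:=-\int\nabla\chi\cdot\sum_i(u_i-\hat v_i)\nabla u_i .
\end{equation}
Since $|u-v|^2=\sum(u_i^2-2u_i\hat v_i+v_i^2)$, we have the two bounds
\[
\mathcal R\le\frac12\int|u-v|^2\Delta\chi+\int|\nabla\chi||\nabla v||u-v|,\qquad
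\mathcal R\le\int|\nabla\chi||\nabla u||u-v| .
\]
Let $-\Delta\zeta=1$ in $\Omega$ and $\zeta=0$ on $\pO$, so that $\zeta$ is comparable to $\delta$. For $\eta\ll\ep$ take $\chi=\vartheta(\zeta)$, where $\vartheta=0$ on $[0,\eta]$, $\vartheta=1$ on $[3\ep,\infty)$, $0\le\vartheta'\le1/\ep$, $\vartheta''\le C/(\ep\eta)$ on $[\eta,2\eta]$ and $\vartheta''\le0$ elsewhere. With $v=\Psi$ the first bound gives
\[
\mathcal R\le\frac C{\ep\eta}\int_{\{\zeta<2\eta\}}|u-\Psi|+\frac C\ep\int_{\{\zeta<3\ep\}}|u-\Psi| .
\]
Integrate (\ref{local}) in time and let $\eta\to0$, then $\ep\to0$. By (\ref{trace}), $\nabla u\in L^2(\Omega\times I)$, and $u(t)\in\mV$ for almost every $t$. For general $v\in\mV$, the second bound and Hardy's inequality now allow us to let $\chi\to1$ through standard cut-offs. This proves (\ref{evi}).

If $j(s)<\infty$, taking $v=u(s)$ shows that there are $r>s$ arbitrarily close to $s$ with $j(r)\le j(s)$. As $j$ is lower semicontinuous and finite almost everywhere, it is non-increasing and finite everywhere. Then (\ref{evi}) gives
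\[
j(t)\le J(v)+C\mD(u(t-1),v),\qquad \mD(u(t),u(s))\le C\big(j(s)-j(t)\big)\quad(0\le t-s\le1).
\]
So $j$ is bounded, the orbit is relatively compact, and $u$ is constant where $j$ is. If $u(t_n)\to w$ with $t_n\to\pm\infty$, the second inequality shows that $u(t_n+\cdot)\to w$ locally uniformly. Thus $w\in\mV$ satisfies (\ref{ineq}), and $w\in\mS(\psi)$. The first inequality with $v=w$, together with lower semicontinuity, gives $J(w)=j(\pm\infty)$.\qed

\section{Long-time behaviour (1): trapping near a segregated state}

\begin{theorem}\label{trap}
Suppose that $\mS=\mS(P\varphi)$ is finite, and let $\ep>0$. For all large $k$ and all boundary data close enough to $\varphi$, the omega-limit set of each solution of $(P_k)$ lies within $L^1$-distance $\ep$ of a single element of $\mS$.
\end{theorem}
\pf We may assume that distinct elements of $\mS$ are more than $2\ep$ apart. Suppose that the conclusion fails for solutions $u^n$, with $k_n\to\infty$, $\varphi^n\to\varphi$ and omega-limit sets $\Gamma_n$. Let
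\[
\mS'=\{w\in\mS:\ \liminf_n\dist(w,\Gamma_n)=0\}.
\]
Lemmas \ref{compact} and \ref{energy}, applied to entire solutions in $\Gamma_n$, show that $\mS'\ne\emptyset$. Choose $w\in\mS'$ of least energy, and pass to a subsequence along which $\dist(w,\Gamma_n)\to0$.

Since $\Gamma_n$ is not contained in the closed $\ep$-ball about $w$, there are times $s_n<t_n$ such that $u^n(s_n)\to w$ and $t_n$ is the first time after $s_n$ at which $\|u^n(t)-w\|_1=\ep$. We can take $s_n$ so large that $u^n_i(t)\le M$ and $\dist(u^n(t),\Gamma_n)\le1/n$ for $t\ge s_n-n$. A subsequence of $u^n(t_n+\cdot)$ converges to a limit orbit $u$ with $\|u(0)-w\|_1=\ep$.

If $t_n-s_n$ has a bounded subsequence, then $u(t)=w$ for some $t\le0$. Otherwise $\|u(t)-w\|_1\le\ep$ for all $t\le0$, so $u(t)\to w$ as $t\to-\infty$. In both cases $J(u(0))\le J(w)$. As $u(0)\notin\mS$, a limit point $w'$ of $u(t)$ as $t\to+\infty$ has $J(w')<J(w)$. But $w'\in\mS'$, which contradicts the choice of $w$.\qed

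\section{The linearised limit problem and a key lemma}

\begin{lemma}\label{states}
(i) Each $w\in\mS(\psi)$ is continuous on $\clo$ and locally Lipschitz in $\Omega$. It satisfies $-\Delta w_i=f_i(w_i)$ in $\Omega_i:=\{w_i>0\}$, and $J$ is stationary at $w$ under compactly supported variations of the independent variable.

(ii) If $\psi^n\to\psi$ uniformly and $w^n\in\mS(\psi^n)$, then a subsequence converges uniformly to some $w\in\mS(\psi)$, and $\nabla w^n\to\nabla w$ in $L^1_{\rm loc}$.

(iii) The difference of two continuous, segregated, time-independent solutions of (\ref{ineq}) on an open set satisfies (\ref{kato}) there.
\end{lemma}
\pf Up to bounded right-hand sides, $w_i$ is subharmonic and $\hat w_i$ is superharmonic. For their semicontinuous representatives every point is a Lebesgue point, so $w_i=(\hat w_i)^+$ everywhere. Thus $w_i$ is both upper and lower semicontinuous. In $\Omega_i$ we have $\hat\mu_i=\mu_i$, so $\mu_i=0$. Since $w\in\mV$, the maximum principle gives
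\begin{equation}\label{barrier}
(H[\hat\psi_i]-C\delta)^+\le w_i\le H[\psi_i]+C\delta ,
\end{equation}
and hence continuity at $\pO$.

In (ii), $\Delta w^n_i$ is locally bounded in measures, so $w^n$ and $\nabla w^n$ are relatively compact in $L^1_{\rm loc}$. A limit satisfies (\ref{ineq}) and (\ref{barrier}), so it belongs to $\mS(\psi)$ and is continuous. Hartogs' lemma for $w_i^n$ and $-\hat w_i^n$, together with (\ref{barrier}), gives uniform convergence.

For (iii), on the open set $\{w_i>\tilde w_i\}$ we have $|w-\tilde w|=w_i-\hat{\tilde w}_i$, and so $-\Delta|w-\tilde w|\le L|w-\tilde w|$ there. These sets, and those with $w$ and $\tilde w$ exchanged, cover $\{w\ne\tilde w\}$. A continuous non-negative function which is a subsolution where it is positive is a subsolution everywhere.

Applying (iii) to $w$ and its translates bounds $\sup_{B_{r/2}}|\nabla w|$ by a constant times the mean of $|\nabla w|$ over $B_r$. Finally, (\ref{evi}) gives $J(w)\le J(v)+C\|v-w\|_{L^2}^2$ for $v\in\mV$. For $v(x)=w(x+sX(x))$ with $X\in C_c^\infty$, the last term is $O(s^2)$, which proves stationarity.\qed

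From now on let $\psi\not\equiv0$ and $w\in\mS(\psi)$. Stationarity gives the Pohozaev identity on every ball, so Lemma \ref{states}(i) verifies the hypotheses of \cite[Thms 1.1 and 2.2]{TT}. We use the following conclusions, in which $v=|w|$ and $Z=\{x\in\Omega:w(x)=0\}$. The set $Z$ has measure zero. For $y$ in a compact subset of $Z$ and $r\le2r_0$, with $r_0$ small, the frequency
\[
\mN(y,r)=\int_{\partial B_r(y)}v\,(x-y)\cdot\nabla v\Big/\int_{\partial B_r(y)}v^2
=r\int_{B_r(y)}\Big(|\nabla w|^2-\sum_iw_if_i(w_i)\Big)\Big/\int_{\partial B_r(y)}v^2
\]
is bounded and absolutely continuous in $r$, $\mN(y,0^+)\ge1$, and
\begin{equation}\label{almgren}
\partial_r\mN\ge\frac2r\int_{\partial B_r(y)}\big((x-y)\cdot\nabla v-\mN v\big)^2\Big/\int_{\partial B_r(y)}v^2-C .
\end{equation}
(This is the computation in the proof of \cite[Thm 2.2]{TT}, with the Cauchy--Schwarz remainder kept.) The logarithmic derivative of $\int_{\partial B_r(y)}v^2$ is $(N-1+2\mN)/r$, which gives doubling. The {\em singular set} $\Sigma=\{y\in Z:\mN(y,0^+)>1\}$ is closed in $\Omega$, and $Z\setminus\Sigma$ is locally a $C^1$ hypersurface on which $|\nabla w|$ has a non-zero limit.

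The two sides of this hypersurface belong to different species $i$ and $j$, by the strong maximum principle for $\hat w_i$. By (\ref{ineq}), $W=w_i-w_j$ satisfies
\begin{equation}\label{scalar}
-\Delta W=f_i(w_i)-f_j(w_j)
\end{equation}
near it. So $W$ is $C^2$ there, and $\nabla W\ne0$.

\begin{lemma}\label{polar}
The set $\Sigma$ has zero capacity.
\end{lemma}
\pf As in \cite{DMSV,Al}, the drop of the frequency controls how far $\Sigma$ is from a plane of codimension two. In place of a Reifenberg theorem we use the entropy formula for the heat equation (compare \cite{Ni,WV}).

If the lemma is false, some compact $K\subset\Sigma$ carries a probability measure of finite Newtonian energy (logarithmic if $N=2$). By Egorov's theorem we may assume that $\mN(y,r)\to\mN(y,0^+)$ uniformly on $K$, and that $\inf_K\mN(\cdot,0^+)>1$. Let $Y$ be a random point with this law, let $G$ be an independent standard Gaussian vector, and let $p_t$ be the density of $X=Y+\sqrt t\,G$. Finiteness of the energy gives
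\begin{equation}\label{finite}
\int_0^1\|p_t\|_{L^2}^2\,dt<\infty .
\end{equation}

\step{Step 1.} For $y\in K$ and $s\le r_0$ put
\[
E(y,s)=\int_{B_s(y)}\big((x-y)\cdot\nabla v-\mN(y,s)v\big)^2\Big/\int_{B_s(y)}v^2,
\]
and put $E(y,s)=r_0/s$ for $s>r_0$. The function $\tilde\mN=\mN+Cr$ is bounded and non-decreasing in $r$, and $\int_{\partial B_r}v^2\le Cs^{-1}\int_{B_s}v^2$ for $r\le s\le r_0$. Thus (\ref{almgren}) gives
\[
E(y,s)\le\frac Cs\int_0^s\big(r\partial_r\tilde\mN+\tilde\mN(y,s)-\tilde\mN(y,r)\big)dr+Cs^2=\frac{2C}s\int_0^sr\,\partial_r\tilde\mN\,dr+Cs^2 .
\]
Hence, uniformly on $K$,
\begin{equation}\label{dini}
\lim_{s\to0}E(y,s)=0,\qquad\int_0^\infty E(y,s)\,\frac{ds}s\le C .
\end{equation}

\step{Step 2.} For $z\in K$ define a non-negative quadratic form on $\R^N$ by
\[
A_{z,r}(\xi)=\min_{c\in\R}\int_{B_r(z)}(r\xi\cdot\nabla v-cv)^2\Big/\int_{B_r(z)}v^2 .
\]
For small $r$, two of its eigenvalues are bounded below by a positive constant, uniformly in $z$. Otherwise, take offending sequences $z_n$ and $r_n\to0$, and normalise $v(z_n+r_nx)$ in $L^2(B_1)$. These functions are bounded in $H^1(B_1)$ and locally uniformly Lipschitz. A limit $v_\infty\not\equiv0$ is harmonic where it is positive, and by (\ref{dini}) it is homogeneous of some degree $\alpha>1$. After a rotation, $\partial_lv_\infty=c_lv_\infty$ for $l<N$, so $v_\infty=e^{c\cdot x'}g(x_N)$. Homogeneity forces $c=0$ and $g=a_\pm|x_N|^\alpha$, which is not harmonic where positive.

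If $y\in K$ and $s\ge r+|y-z|$, then $B_r(z)\subset B_s(y)\subset B_{2s}(z)$, so doubling gives
\[
e_{z,r}(y):=\min_{c\in\R}\int_{B_r(z)}\big((x-y)\cdot\nabla v-cv\big)^2\Big/\int_{B_r(z)}v^2\le C(s/r)^CE(y,s).
\]
(For $s>r_0$ use $e_{z,r}\le Cr^{-2}$.) Subtraction gives $A_{z,r}((y-y')/r)\le2e_{z,r}(y)+2e_{z,r}(y')$.

\step{Step 3.} Let $r=\sqrt t$, let $Q=t^{-1}\operatorname{Cov}(Y\,|\,X)$, and let $\beta(t)$ be the expected sum of the two smallest eigenvalues of $Q$. Let $z$ be a point of $K$ nearest to $X$, chosen measurably, so that $|Y-z|\le2r|G|$. If $Y'$ is a copy of $Y$ which is conditionally independent of $Y$ given $X$, Step 2 yields
\[
\beta(t)\le C\,\E\tr(A_{z,r}Q)=\frac C2\,\E A_{z,r}\Big(\frac{Y-Y'}r\Big)\le C\,\E\Big[(1+2|G|)^CE\big(Y,r(1+2|G|)\big)\Big].
\]
By (\ref{dini}), $\int_0^{t_0}\beta(t)\,dt/t<\infty$ for small $t_0$.

Now let $S=-\int p_t\log p_t$ and $I=\int p_t|\nabla\log p_t|^2$. Differentiating the Gaussian convolution gives $t\nabla^2\log p_t(X)=Q-{\rm Id}$, and hence $0\le tI=N-\E\tr Q\le N$. Since $\partial_tp_t=\frac12\Delta p_t$, we have $S'=I/2$ and $I'=-\int p_t|\nabla^2\log p_t|^2$. Therefore
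\[
t\frac d{dt}(2S-tI)=\E\tr\big[({\rm Id}-Q)^2\big]\ge2-2\beta(t).
\]
Integrating from $t$ to $t_0$ gives $S(t)\le\log t+C$. By Jensen's inequality, $\|p_t\|_{L^2}^2\ge e^{-S(t)}\ge c/t$, which contradicts (\ref{finite}).\qed

We can now define the linearisation. A {\em section} over $w$ is a map $h:\Omega\to\R^m$ with $h_i=0$ almost everywhere outside $\Omega_i$, for each $i$. A {\em chart} is a ball in $\Omega\setminus\Sigma$ together with indices $i\ne j$ such that the other components of $w$ vanish in the ball. The {\em coordinate} of $h$ in this chart is $h_i-h_j$. The charts cover $\Omega\setminus\Sigma$, and on overlaps the coordinates agree up to a locally constant sign. So we may define, through coordinates,
\[
\mL h=\Delta h+qh,\qquad\mbox{where }q=f_i'(w_i)\mbox{ in }\Omega_i .
\]
We also let $\tau(x)=\tau_i$ in $\Omega_i$. By (\ref{scalar}), each directional derivative $\partial_\xi w$ is a locally bounded section with $\mL\partial_\xi w=0$.

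\begin{definition}\label{nondeg}
A {\em Jacobi field} is a bounded section with $\mL h=0$ in every chart. Let $\mK(w)$ be the space of Jacobi fields which tend to zero at $\pO$. We call $w$ {\em non-degenerate} if $\mK(w)=\{0\}$.
\end{definition}

For $m=2$ this agrees with the definition in \cite{CDH}. Around a triple junction, on the other hand, the coordinate changes sign. Let $\mH$ be the completion in the $H^1$ norm of the $H^1$ sections with compact support in $\Omega\setminus\Sigma$.

\begin{lemma}\label{spectral}
(i) If $h$ and $\mL h$ are bounded sections and $h\to0$ at $\pO$, then $h\in\mH$.

(ii) A locally bounded section with $\mL h=0$ satisfies (\ref{kato}) in all of $\Omega$. If it vanishes on an open set, it vanishes identically.

(iii) The operator $-\tau^{-1}\mL$, with form domain $\mH$, is self-adjoint with compact resolvent on the sections in $L^2(\tau\,dx)$. Its kernel is $\mK(w)$.
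\end{lemma}
\pf (i) The section $h_\ep=(|h|-\ep)^+h/|h|$ has compact support in $\Omega$. By Lemma \ref{polar} there are cut-offs $\chi_l\to1$ almost everywhere which vanish near $\Sigma\cap\operatorname{supp}h_\ep$ and have $\|\nabla\chi_l\|_{L^2}\to0$. Testing with $\chi_l^2h_\ep$ bounds $\chi_lh_\ep$ in $\mH$ for large $l$, independently of $\ep$. Let $l\to\infty$ and $\ep\to0$.

(ii) Kato's inequality applies in each chart. A closed set of zero capacity is removable for locally bounded subsolutions. It also does not disconnect $\Omega$, so unique continuation for $\Delta+q$ gives the second statement.

(iii) For $h\in\mH$ we have $|h|\in H^1_0(\Omega)$. The Sobolev inequality for $|h|$ and Rellich's theorem in charts show that $\mH$ embeds compactly in $L^2$. By (i), $\mK(w)$ lies in the kernel. If $h$ is in the kernel, then $|h|\in H^1_0(\Omega)=H^1_0(\Omega\setminus\Sigma)$ satisfies $-\Delta|h|\le L|h|$, so $|h|\le C\delta$.\qed

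Before linearising $(P_k)$ we need to know that, inside $\Omega_i$, the other species are very small.

\begin{lemma}\label{decay}
Let $u^n$ be entire solutions of $(P_{k_n})$, $k_n\to\infty$, with $u^n\to w$ in $L^1_{\rm loc}$. Then $u^n_i\to w_i$ and $k_nu^n_j\to0$ for $j\ne i$, locally uniformly in $\Omega_i\times\R$.
\end{lemma}
\pf We omit the index $n$. Let $z=(x,t)$ range over a compact subset of $\Omega_i\times\R$, and put $Q_r=B_r(x)\times(t-r^2,t+r^2)$. Fix $R\le1$ and $c>0$ with $w_i\ge3c$ on $Q_{2R}$ and $Q_{3R}\subset\Omega_i\times\R$. Let
\[
r_l=2R\,4^{-l},\qquad M_l=\max_{j\ne i}\sup_{Q_{r_l}}u_j .
\]
The $u_j$ are subsolutions, so $M_0\to0$, uniformly in $z$. Using either $\mu_i\le\sum_{j\ne i}\mu_j$ and the equations for the $u_j$ tested with a cut-off, or the definition of $\mu_i$, we find
\[
\int_{Q_{r_l/2}}\mu_i\le Cr_l^N\min(1,kr_l^2)\,M_l .
\]
Let $V\ge0$ be the potential of $\mu_i1_{Q_R}$ for $\tau_i\partial_t-\Delta$. The heat kernel is at most $Cd^{-N}$ at parabolic distance $d$. So the mean of $V$ over $Q_{r_l/2}$ is at most $C(M_0+\dots+M_l)$, and
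\begin{equation}\label{pot}
V(z)\le C\sum_{l\ge0}\min(1,kr_l^2)\,M_l .
\end{equation}
In $Q_R$ we have $(\tau_i\partial_t-\Delta)(u_i+V)=f_i(u_i)$, and $u_i+V\to w_i$ in $L^1$. The convergence is therefore uniform in $Q_{R/2}$. For large $n$, at each point of $Q_{R/2}$ either $V\ge c$ or $u_i\ge c$, and in the second case $u_j\le C\mu_i/k$. The mean-value inequality for $u_j$ on $Q_{r_l/2}$ gives
\[
M_{l+1}\le CM_l\big(M_0+\dots+M_l+(kr_l^2)^{-1}\big)\qquad(l\ge1).
\]
By induction, once $M_0$ is small, $M_{l+1}\le M_l/2$ for $l\ge1$ as long as $kr_l^2\ge4C$. Then (\ref{pot}) gives $V(z)\le C'M_0\to0$, and so $u_i\to w_i$ locally uniformly. Consequently $u_i\ge c$ on $Q_R$ for large $n$, and $ku_j(z)\le C_R\int_{Q_R}\mu_i\to0$.\qed

The key lemma concerns sequences $h^n$ of the following four types. In the first two, $k_n\to\infty$, $\varphi^n\to\varphi$, $\psi=P\varphi$, and $u^n,\tilde u^n$ are entire solutions of $(P_{k_n})$ with data $\varphi^n$ which converge to $w$ in $L^1_{\rm loc}$. In the last two, $w^n\in\mS(\psi^n)$ and $\tilde w^n\in\mS(\tilde\psi^n)$ converge uniformly to $w$. The numbers $\ep_n>0$ tend to zero.
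\begin{description}
\item[(I)] $h^n=(u^n-\tilde u^n)/\ep_n$.
\item[(II)] $u^n$ is stationary, and $h^n$ is a bounded solution on $\Omega\times\R$ of the linearisation of $(P_{k_n})$ at $u^n$, with zero boundary values.
\item[(III)] $h^n=(w^n-\tilde w^n)/\ep_n$, and the boundary values of $h^n$ are uniformly bounded.
\item[(IV)] $h^n\in\mK(w^n)$.
\end{description}

\begin{lemma}\label{key}
If $h^n$ is of one of these types and $\sup_t\|h^n(t)\|_1\le1$, then a subsequence converges in $L^1(\Omega\times I)$, for every bounded interval $I$, to a time-dependent section $h$ over $w$ which satisfies $\tau\partial_th=\mL h$ in every chart.
\end{lemma}
\pf In each case $h^n$ satisfies (\ref{kato}). By Lemma \ref{avg}, $\int_I|h^n|\,dt$ is bounded in $L^\infty(\Omega)$. As $Z$ has measure zero, it is enough to prove compactness in $L^1_{\rm loc}(\Omega_i\times\R)$ for each $i$.

For types (III) and (IV), on a compact subset of $\Omega_i$ only the component $h^n_i$ is eventually non-zero, and it solves a linear equation whose coefficient tends uniformly to $q$. For types (I) and (II), apply Kato's inequality to (\ref{lin}) and sum over $j\ne i$ only. With $\rho=\sum_{j\ne i}|h_j^n|$, Lemma \ref{decay} gives, on compact subsets of $\Omega_i\times\R$,
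\[
\partial_t\sum_{j\ne i}\tau_j|h^n_j|-\Delta\rho+ck_n\rho\le L\rho+o(1)|h_i^n| .
\]
Testing with a cut-off shows that $\rho\to0$ in $L^1_{\rm loc}$, and testing again shows that $k_n\rho\to0$ in $L^1_{\rm loc}$. By (\ref{lin}) and Lemma \ref{decay}, $(\tau_i\partial_t-\Delta-q)h_i^n\to0$ in $L^1_{\rm loc}$. In all cases, then, a subsequence converges to a section $h$ which solves the equation away from $Z$.

To cross $Z\setminus\Sigma$, fix $\xi\in\R^N$ and let $g^n$ be, in the four cases respectively,
\[
\frac{\tilde u^n(x+\ep_n\xi,t)-\tilde u^n(x,t)}{\ep_n},\qquad\partial_\xi u^n,\qquad
\frac{\tilde w^n(x+\ep_n\xi)-\tilde w^n(x)}{\ep_n},\qquad\partial_\xi w^n .
\]
Then $g^n\to\partial_\xi w$ in $L^1_{\rm loc}$, because the gradients converge. The equations are invariant under translation. So $h^n-g^n$ is locally either a multiple of the difference of two solutions or a solution of the linearised equation, and it satisfies (\ref{kato}). (For the last two types use Lemmas \ref{states}(iii) and \ref{spectral}(ii).) In the limit,
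\begin{equation}\label{kruz}
(\tau\partial_t-\Delta)|h-\partial_\xi w|\le L|h-\partial_\xi w|\qquad\mbox{for every }\xi\in\R^N .
\end{equation}
Take a small chart about a point of $Z\setminus\Sigma$, let $H$ and $W$ be the coordinates of $h$ and $w$, and choose a direction $e$ with $\partial_eW>0$ in the chart. Write $\mathcal P=\tau\partial_t-\Delta-q$. By (\ref{kruz}), for each $s\in\R$ the distribution $\mathcal P|H-s\partial_eW|$ is a measure whose positive part is absolutely continuous. Away from the null set $Z\times\R$ it is non-positive, by Kato's inequality. Hence it is non-positive. Since $\mathcal P\partial_eW=0$,
\[
\mathcal P\big(|H-s\partial_eW|-|s|\partial_eW\big)\le0 .
\]
The function in brackets is bounded in modulus by $|H|$ and tends to $\mp H$ as $s\to\pm\infty$. Therefore $\mathcal PH=0$.\qed

\section{Long-time behaviour (2): convergence at finite $k$}
A stationary solution of $(P_k)$ is {\em hyperbolic} if the linearisation at it, with zero boundary values, has no eigenvalue on the imaginary axis.

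\begin{lemma}\label{unique}
Suppose that $P\varphi\not\equiv0$ and that $w\in\mS(P\varphi)$ is non-degenerate. There is $\ep>0$ such that, for all large $k$ and all boundary data close enough to $\varphi$, at most one entire solution of $(P_k)$ satisfies $\sup_t\|u(t)-w\|_1\le\ep$. Such a solution is stationary and hyperbolic.
\end{lemma}
\pf Uniqueness implies stationarity, by translation in time. If uniqueness fails for every choice of $\ep$, we obtain a sequence of type (I). If hyperbolicity fails, the real or imaginary parts of the solutions belonging to imaginary eigenvalues give a sequence of type (II). In either case we can normalise and translate in time so that $\sup_t\|h^n(t)\|_1=1$ and $\|h^n(0)\|_1\ge1/2$. By (\ref{contr}), $\int_{-1}^0\|h^n\|_1\,dt\ge c>0$. So the limit $h$ in Lemma \ref{key} is not zero.

Let $\tilde h$ be a mollification of $h$ in time. Lemma \ref{avg} gives $|\tilde h|+|\partial_t\tilde h|\le C\delta$ on $\Omega\times\R$, and $\mL\tilde h=\tau\partial_t\tilde h$. By Lemma \ref{spectral}(i), $\tilde h(t)\in\mH$ for every $t$. If $e$ is an eigenfunction of $-\tau^{-1}\mL$ with eigenvalue $\lambda$, then $y(t)=\int_\Omega\tau\,\tilde h(t)\cdot e$ is bounded on $\R$ and satisfies $y'=-\lambda y$. Since $\lambda$ is real and non-zero, $y\equiv0$. The eigenfunctions are complete, so $\tilde h=0$. This holds for every mollification, so $h=0$, a contradiction.\qed

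Let $\mM^*=\{\varphi\in\mM:P\varphi\not\equiv0\}$, which is open in $\mM$, and let $\mG$ be the set of $\varphi\in\mM^*$ for which every element of $\mS(P\varphi)$ is non-degenerate.

\begin{theorem}\label{conv}
Let $\varphi\in\mG$. Then $\mS(P\varphi)$ is finite. For all large $k$ and all boundary data close enough to $\varphi$, problem $(P_k)$ has at most $\#\mS(P\varphi)$ stationary solutions, all of them are hyperbolic, and every solution converges exponentially in $C(\clo)$ to one of them.
\end{theorem}
\pf The set $\mS(P\varphi)$ is compact. If $w$ were an accumulation point of it, normalised differences of type (III) would converge to a non-zero element of $\mK(w)$, by Lemmas \ref{key} and \ref{avg}. So it is finite.

Choose $\ep$ so that Lemma \ref{unique} applies to each of its elements. By Theorem \ref{trap}, every omega-limit set, and in particular every stationary solution, lies within $\ep$ of one of them. An omega-limit set is a union of entire solutions, so it is a single hyperbolic stationary solution. Convergence to a hyperbolic stationary solution is exponential \cite[Thm 5.2.1]{He}.\qed

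\section{On generic non-degeneracy}

\begin{theorem}\label{generic}
The set $\mG$ is open. For each $\varphi\in\mM^*$ there are real functions $\eta$, arbitrarily small in $C^\infty(\pO)$, such that $e^\eta\varphi\in\mG$.
\end{theorem}
\pf Suppose that $\varphi^n\to\varphi\in\mM^*$, $w^n\in\mS(P\varphi^n)$, $\kappa^n\in\mK(w^n)$ and $\|\kappa^n\|_1=1$. By Lemmas \ref{states}, \ref{key} and \ref{avg}, along a subsequence
\begin{equation}\label{closed}
w^n\to w\in\mS(P\varphi),\qquad\kappa^n\to\kappa\in\mK(w)\setminus\{0\}.
\end{equation}
This proves that $\mG$ is open.

Now fix $\varphi\in\mM^*$ and $\psi=P\varphi$. After relabelling, there is a non-empty open $\Gamma\subset\pO$ with $\psi_1>0$ on $\overline\Gamma$. By (\ref{barrier}), $w_1>0$ in a fixed neighbourhood of $\overline\Gamma$ in $\clo$ for all limit states $w$ with boundary values close to $\psi$. Choose $\eta_1,\eta_2,\ldots\in C_c^\infty(\Gamma)$ with dense span in $L^2(\Gamma)$. For $s\in\R^p$ put
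\[
\eta^s=\sum_{l\le p}s_l\eta_l,\qquad\psi^s=P(e^{\eta^s}\varphi)=e^{\eta^s}\psi,\qquad
\mathcal Z=\{(w,s):|s|\le s_0,\ w\in\mS(\psi^s)\}.
\]
The set $\mathcal Z$ is compact in $L^1(\Omega)\times\R^p$. For $(w,s)\in\mathcal Z$ define
\[
B_{w,s}:\mK(w)\to\R^p,\qquad(B_{w,s}\kappa)_l=\int_\Gamma\eta_l\,\psi^s_1\,\partial_\nu\kappa_1 .
\]

\step{Step 1: $p$ and $s_0$ can be chosen so that every $B_{w,s}$ is injective.} Otherwise, take $p=n$ and $s_0$ so small that $|\eta^s|\le1/n$, and choose $\kappa^n$ of norm one in the kernel of some $B_{w^n,s^n}$. The convergence of $\kappa^n$ in (\ref{closed}) holds in $C^1$ near $\overline\Gamma$, by elliptic estimates. So $\kappa_1=\partial_\nu\kappa_1=0$ on $\Gamma$. Extending $\kappa_1$ by zero across $\Gamma$ and using unique continuation, we find that $\kappa=0$ near $\Gamma$. Lemma \ref{spectral}(ii) gives $\kappa\equiv0$, a contradiction.

\step{Step 2: limits of secants.} Let $T_{w,s}$ be the linear space of pairs $(h,\sigma)$, where $\sigma\in\R^p$ and $h$ is a Jacobi field over $w$ with boundary values $\eta^\sigma\psi^s$. If two sequences in $\mathcal Z$ converge to $(w,s)$, then their differences, normalised in $L^1\times\R^p$, converge along a subsequence to a unit vector in $T_{w,s}$. This is Lemma \ref{key} for type (III). The boundary values pass to the limit by the equation for $h_1^n$ near $\overline\Gamma$, and by Lemma \ref{avg} elsewhere.

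Let $(h,\sigma)\in T_{w,s}$. Let $y$ be the section whose only non-zero component is $y_1=\chi H[\eta^\sigma\psi_1^s]$, where the cut-off $\chi$ equals one near $\overline\Gamma$ and is supported where $w_1>0$. Then $\mL y$ is bounded, so $h-y\in\mH$ by Lemma \ref{spectral}(i). Pairing with $\kappa\in\mK(w)$ and using Green's formula gives
\begin{equation}\label{green}
0=-\int_\Omega\kappa\cdot\mL y=\sigma\cdot B_{w,s}\kappa .
\end{equation}
By Step 1, $\sigma$ lies in a subspace of dimension $p-\dim\mK(w)$. The pairs with $\sigma=0$ form a copy of $\mK(w)$. Hence $\dim T_{w,s}\le p$.

\step{Step 3: the area formula.} Fix a point of $\mathcal Z$, and choose a continuous linear map $\Pi:L^1\times\R^p\to\R^p$ which is injective on the space $T_{w,s}$ at that point. By Step 2, $\Pi$ is bi-Lipschitz on a compact neighbourhood $\mathcal U$ of the point in $\mathcal Z$. So $\Pi(w,s)\mapsto s$ is a Lipschitz map on $A=\Pi(\mathcal U)$. Extend it to a Lipschitz map $g:\R^p\to\R^p$.

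Almost every $a=\Pi(w,s)\in A$ is a density point of $A$ at which $g$ is differentiable. At such a point every direction is a limit of secant directions of $A$. By Step 2, every vector $\sigma$ in the range of $Dg(a)$ therefore satisfies (\ref{green}). If $w$ is degenerate, it follows that $\det Dg(a)=0$. By the area formula, $g$ maps both null sets and $\{\det Dg=0\}$ to null sets. Finitely many sets $\mathcal U$ cover $\mathcal Z$, so $e^{\eta^s}\varphi\in\mG$ for almost every $s$ with $|s|\le s_0$.\qed

Multiplication by $e^\eta$ preserves segregation and smoothness. Theorems \ref{conv} and \ref{generic} thus give our first main result.

\begin{theorem}\label{main}
Assume {\bf(a)--(c)} and suppose that $(b_{ij})$ is symmetrizable. Then $\mG$ is open and dense in $\mM^*$, and its segregated elements are dense among all segregated data. For each $\varphi\in\mG$ there is $k_0$, locally uniform in $\varphi$, such that for all $k\ge k_0$:
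\begin{description}
\item[(i)] the stationary solutions of $(P_k)$ are hyperbolic, and their number is bounded independently of $k$;
\item[(ii)] every non-negative solution of $(P_k)$ converges to one of them, exponentially in $C(\clo)$, as $t\to\infty$.
\end{description}
\end{theorem}

\section{On the symmetrizability condition}
We return to the form (\ref{intro}) of the system.

\begin{theorem}\label{osc}
Let $N\ge2$ and suppose that $(b_{ij})$ is not symmetrizable. Then there are a smooth bounded domain $\Omega\subset\R^N$, constants $a,\ep,\eta,k_0>0$ and a segregated Lipschitz map $u_*$ on $\clo$, not identically zero on $\pO$, with the following property. Let $d_i=1$ and $f_i(s)=as-\ep s^2$ for all $i$. If $k\ge k_0$, $\varphi\in\mM$ and a solution of $(P_k)$ satisfies $\|u(0)-u_*\|_\infty\le\eta$, then its omega-limit set contains no stationary solution.

In particular, $(P_k)$ has an open set of non-convergent solutions for every $k\ge k_0$ and every $\varphi$ in a fixed neighbourhood of $u_*|_{\pO}$.
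\end{theorem}
\pf By (\ref{cycle}) we may assume that
\[
\Lambda:=\frac{b_{12}b_{23}b_{31}}{b_{21}b_{32}b_{13}}=e^{2\pi\gamma},\qquad\gamma\ne0 .
\]
We arrange three species around a ring. On its covering space the limit problem is a scalar equation, and the factor $\Lambda$ produces a Hopf bifurcation.

\step{Step 1: the linear problem.} Let $B$ be the unit ball of $\R^{N-1}$, with points $y=(y_1,y')$, and let $e>0$ be its first Dirichlet eigenfunction. For large $\ell$ put $r=\ell+y_1$ and
\[
\Omega=\{(r\cos\theta,r\sin\theta,y'):y\in B,\ \theta\in\R\}.
\]
On the cover $B\times\R$ we have $-\Delta=A-r^{-2}\partial_\theta^2$, where $A=-\Delta_y-r^{-1}\partial_{y_1}$ is self-adjoint in $L^2(r\,dy)$ under Dirichlet conditions. Let $\lambda_0$ be its first eigenvalue. Call a function on the cover {\em twisted} if $W(y,\theta+2\pi)=-\Lambda W(y,\theta)$, and write $\|W\|=\sup e^{-\gamma\theta}|W|$.

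Twisted functions decompose into modes $e^{(\gamma+ip)\theta}R(y)$ with $p\in\mathbb Z+\frac12$, on which $-\Delta$ acts as $A_p=A-(\gamma+ip)^2r^{-2}$. For fixed $p$ and $\ell\to\infty$, $A_p$ has a simple eigenvalue
\[
\lambda_p=\lambda_0-(\gamma+ip)^2\ell^{-2}+O(\ell^{-3}),
\]
with an eigenfunction $R_p\to e$ in $C^1(\overline B)$, and its other eigenvalues have real part at least $\lambda_0+c$. For all $|p|\ge3/2$, the numerical range of $A_p$ has real part at least $\lambda_0+(\frac94-\gamma^2)\ell^{-2}-O(\ell^{-3})$. Write $\lambda_{1/2}=a_0-i\omega$, so that
\[
a_0=\lambda_0+(\tfrac14-\gamma^2)\ell^{-2}+O(\ell^{-3}),\qquad\omega=\gamma\ell^{-2}+O(\ell^{-3})\ne0 .
\]
On twisted functions with zero boundary values, $\mL_0=\Delta+a_0$ therefore has simple eigenvalues $\pm i\omega$, and the rest of its spectrum lies in the open left half-plane. The eigenfunction for $i\omega$ is $\Phi=e^{(\gamma+i/2)\theta}R_{1/2}$. The adjoint eigenfunction $\Phi^*$ is the multiple of $e^{-(\gamma+i/2)\theta}R_{1/2}$ with $\int_\Omega\Phi\Phi^*=1$. Since $R_{1/2}/e\to1$ uniformly, by Hopf's lemma, for large $\ell$
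\begin{equation}\label{positive}
\re(\Phi\Phi^*)>0\quad\mbox{in }\Omega .
\end{equation}

Next let $(A_{3/2}-a_0)R_*=0$ in $B$ and $R_*=1$ on $\partial B$. Since $\ell^2(\lambda_{3/2}-a_0)\to2-3i\gamma$, the functions $\ell^{-2}(R_*-1)$ converge in $C^1(\overline B)$ to a positive multiple of $e/(2-3i\gamma)$. So $\re R_*\ge1$ for large $\ell$. The function
\[
W_*=e^{\gamma\theta}|R_*|\cos\Theta,\qquad\Theta=\tfrac32\theta+\arg R_*,\qquad|\arg R_*|<\tfrac\pi2,
\]
is twisted and satisfies $\mL_0W_*=0$. For $j\in\mathbb Z$, the cell $C_j=\{j\pi\le\Theta\le(j+1)\pi\}$ lies in a sector of opening $4\pi/3$ in $\theta$. The first Dirichlet eigenvalue of this sector is at least $\lambda_0+\frac9{16}(\ell+1)^{-2}$, which exceeds $a_0$ for large $\ell$. We now fix $\ell$.

\step{Step 2: reduction to a scalar equation.} When $j\in\mathbb Z$ labels a species, we read it modulo 3. Choose $\kappa_j>0$ with $\kappa_jb_{j,j+1}=\kappa_{j+1}b_{j+1,j}$, so that $\kappa_{j+3}=\Lambda\kappa_j$. Let $\chi_j=\chi(\Theta-j\pi)$, where $\chi\in C_c^\infty(-\pi,\pi)$, $0\le\chi\le1$ and $\chi=1$ on $[-5\pi/6,5\pi/6]$. To densities $u$ we associate the twisted function
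\[
W[u]=\sum_{j\in\mathbb Z}(-1)^j\kappa_j\chi_ju_j .
\]
Conversely, if $W$ is twisted and $\|W-W_*\|\le1/4$, define $u[W]$ on $C_j$ by $u_l=((-1)^lW)^+/\kappa_l$ for $l=j,j+1$, the other components being zero. On $K_j=\{|\Theta-j\pi|\le\pi/3\}$ we have $(-1)^jW\ge e^{\gamma\theta}/4$. Hence $u[W]$ is a well-defined segregated map on $\clo$, only species $j$ is present in $K_j$, and $W[u[W]]=W$. On $C_j$ put
\[
G(x,W)=W|W|/\kappa_l,\qquad\mbox{where $l\in\{j,j+1\}$ is such that }(-1)^lW\ge0 .
\]
The derivative $G_W$ is Lipschitz and convex in $W$, with a corner at $0$.

Fix $0<\rho_1<\rho_0<\rho_2$ with $\rho_2\|\Phi\|\le1/8$. Put $u_*=u[W_*+\rho_0\re\Phi]$ and $a=a_0+\ep\beta$. The constant $\beta$ is chosen in Step 3, and $\ep$ is so small that $a$ is positive and below the first eigenvalue of the sectors. Let $u$ be a solution as in the theorem, let $W=W[u]$ and $Y=W-W_*$, and let $t^*\le\infty$ be the first time at which $\|Y\|=1/4$. Fix $T>0$. We claim that, for $0\le t_0\le t<t^*$ with $t-t_0\le T$,
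\begin{equation}\label{duhamel}
Y(t)=e^{(t-t_0)\mL_0}Y(t_0)+\ep\int_{t_0}^te^{(t-s)\mL_0}\big(\beta W-G(x,W)\big)(s)\,ds+o(1).
\end{equation}
Here $o(1)$ tends to zero in norm as $k\to\infty$ and $\eta\to0$, uniformly in $t_0$, $t$ and $u$, for fixed $\ep$ and $T$.

For $t<t^*$ we have $u_j\ge c>0$ on $K_j$, since the other terms of $W[u]$ have the opposite sign there. So any other species is a subsolution of $\partial_t-\Delta+c'k-a$ on $K_j$, with initial values and values on $\pO$ at most $\eta$. Compare it with $\eta+C\vartheta+C'/k$, where $\vartheta\ge0$ is a smooth function of $\Theta$ which vanishes on $K_j'=\{|\Theta-j\pi|\le\pi/4\}$ and equals one at the ends of $K_j$. This shows that it is $o(1)$ on $K_j'$. A species other than $j$ and $j+1$ is then $o(1)$ on the parabolic boundary of $C_j$, and is a subsolution of $\partial_t-\Delta-a$. By the choice of $a$, it is $o(1)$ on $C_j$ for all $t<t^*$.

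Call a source term {\em negligible} if its Duhamel integral over $[t_0,t]$ is $o(1)$. Suppose that $\vartheta\ge0$ is a fixed smooth function on the cover which, together with its derivatives, is $O(e^{\gamma\theta})$, and that $u_l=o(1)$ on its support. The commutator
\[
\Delta(\vartheta u_l)-\vartheta\Delta u_l=2\operatorname{div}(u_l\nabla\vartheta)-u_l\Delta\vartheta
\]
is negligible, by the gradient bound for the heat kernel. The equation for $\vartheta u_l$ then shows that $\vartheta\mu_l$ is negligible, where $\mu_l=ku_l\sum_{i\ne l}b_{li}u_i$. The kernel on the cover is positive, so any function bounded in modulus by $C\vartheta\mu_l$ is negligible too.

Now compute $(\partial_t-\mL_0)W$ on $C_j$. The commutators with $\chi_j$ and $\chi_{j+1}$ are negligible. The terms in $ku_ju_{j+1}$ cancel where $\chi_j=\chi_{j+1}=1$, by the choice of $\kappa_j$. Every remaining term containing $k$ is bounded by some $C\vartheta\mu_l$ as above. The quadratic term $\sum(-1)^j\kappa_j\chi_ju_j^2$ differs from $G(x,W)$ by at most $Ce^{\gamma\theta}(\min(u_j,u_{j+1})+o(1))$. Testing the system with a cut-off shows that $u_ju_{j+1}=o(1)$ in $L^1(\Omega\times(t_0,t))$, and hence in every $L^p$ with $p<\infty$. So this difference is negligible. Finally, the boundary values of $Y$ are $O(\eta)$ in norm. This proves (\ref{duhamel}).

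\step{Step 3: averaging.} For $\rho>0$ put
\[
n(x,\rho)=\frac1\pi\int_0^{2\pi}G_W\big(x,W_*+\rho|\Phi|\cos s\big)\sin^2s\,ds,\qquad
\mathcal Q(\rho)=\int_\Omega n(x,\rho)\,\Phi\Phi^*\,dx .
\]
The function $n$ is well defined on $\Omega$. It is even and convex in $\rho$, so $n(x,\rho_1)\le n(x,\rho_2)$. Because of the corner of $G_W$, the inequality is strict on the non-empty open set $\{|W_*|<\rho_1|\Phi|\}$. By (\ref{positive}) we can choose $\beta$ with
\begin{equation}\label{beta}
\re\mathcal Q(\rho_1)<\beta<\re\mathcal Q(\rho_2).
\end{equation}

Write $Y=\re(z\Phi)+Y_-$, where $z=2\int_\Omega Y\Phi^*$. Let $T$ be a multiple of $2\pi/|\omega|$ for which $e^{T\mL_0}$ has norm at most $1/2$ on the stable subspace, in which $Y_-$ lies. Consider the conditions
\begin{equation}\label{box}
\rho_1\le|z|\le\rho_2,\qquad\|Y_-\|\le C_1\ep .
\end{equation}
We choose $C_1$ large, then $\ep$ small, and then $k_0$ and $\eta$ so that the error in (\ref{duhamel}) is at most $\ep^2$ and (\ref{box}) holds at $t=0$.

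Suppose that (\ref{box}) holds at a time $t_0<t^*$, and let $z_0=z(t_0)$. By (\ref{duhamel}),
\begin{equation}\label{rot}
Y(t_0+s)=\re(z_0e^{i\omega s}\Phi)+O(\ep)\qquad(0\le s\le T),
\end{equation}
as long as $t_0+s<t^*$. Hence $t^*>t_0+T$. Also $\|Y_-(t_0+T)\|\le\frac12C_1\ep+C\ep\le C_1\ep$, because $C$ does not depend on $C_1$. An integration by parts gives
\[
\frac2T\int_0^Te^{-i\omega s}G\big(x,W_*+\re(z_0e^{i\omega s}\Phi)\big)\,ds=z_0\Phi\,n(x,|z_0|).
\]
Inserting (\ref{rot}) in (\ref{duhamel}), we therefore obtain
\[
z(t_0+T)=z_0\big(1+\ep T(\beta-\mathcal Q(|z_0|))\big)+O(\ep^2).
\]
Thus $|z|$ changes by $O(\ep)$. By (\ref{beta}) and the continuity of $\mathcal Q$, it increases if $|z_0|$ is near $\rho_1$ and decreases if $|z_0|$ is near $\rho_2$. So (\ref{box}) holds at $t_0+T$.

By induction $t^*=\infty$, and (\ref{rot}) holds on each interval $[nT,(n+1)T]$. Hence $|z(t+\pi/|\omega|)-z(t)|\ge\rho_1$ for all $t\ge0$. Every solution in the omega-limit set inherits this inequality, so none of them is stationary.\qed

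\noindent{\bf Remarks.} {\em(i)} Together, Theorems \ref{main} and \ref{osc} give the following equivalence in each dimension $N\ge2$. A matrix $(b_{ij})$ is symmetrizable if and only if, for all $\Omega$, $d_i$ and $f_i$, there is a dense set of segregated boundary data for which all solutions of $(P_k)$ converge when $k$ is large.

\smallskip\noindent{\em(ii)} Every matrix is symmetrizable when $m=2$. So for $N\ge2$ the convergence theorem of \cite{CDH} holds without the assumption of equal diffusion coefficients.

\smallskip\noindent{\em(iii)} Nothing is claimed when $P\varphi\equiv0$. Then $0\in\mS(P\varphi)$, the zero set of this state has positive measure, and Section 4 does not apply to it. For homogeneous boundary conditions this is where the small solutions of \cite{DZ} appear.

\begin{thebibliography}{99}
\bibitem{Al} O. Alper, On the singular set of free interface in an optimal partition problem, {\em Comm. Pure Appl. Math.} 73 (2020), 855--915.
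\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\em Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
\bibitem{CKL} L.A. Caffarelli, A.L. Karakhanyan and F.-H. Lin, The geometry of solutions to a segregation problem for nondivergence systems, {\em J. Fixed Point Theory Appl.} 5 (2009), 319--351.
\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, Asymptotic estimates for the spatial segregation of competitive systems, {\em Adv. Math.} 195 (2005), 524--560.
\bibitem{CDH} E.C.M. Crooks, E.N. Dancer and D. Hilhorst, On long-time dynamics for competition-diffusion systems with inhomogeneous Dirichlet boundary conditions, arXiv:0707.1771.
\bibitem{DWZ} E.N. Dancer, K. Wang and Z. Zhang, Dynamics of strongly competing systems with many species, {\em Trans. Amer. Math. Soc.} 364 (2012), 961--1005.
\bibitem{DZ} E.N. Dancer and Z. Zhang, Dynamics of Lotka--Volterra competition systems with large interaction, {\em J. Differential Equations} 182 (2002), 470--489.
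\bibitem{DMSV} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps, arXiv:1612.01813.
\bibitem{He} D. Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{Kr} S.N. Kruzhkov, First order quasilinear equations in several independent variables, {\em Math. USSR-Sb.} 10 (1970), 217--243.
\bibitem{LMNS} F. Lanzara, E. Montefusco, V. Nesi and E. Spadaro, Generic configurations in 2D strongly competing systems, arXiv:2411.19867.
\bibitem{LT} Z. Li and S. Terracini, Rotating spirals for three-component competition systems, arXiv:2403.00609.
\bibitem{Ni} L. Ni, The entropy formula for linear heat equation, {\em J. Geom. Anal.} 14 (2004), 87--100.
\bibitem{STVZ} A. Salort, S. Terracini, G. Verzini and A. Zilio, Rotating spirals in segregated reaction-diffusion systems, arXiv:2202.10369.
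\bibitem{ST} J.-C. Saut and R. Temam, Generic properties of nonlinear boundary value problems, {\em Comm. Partial Differential Equations} 4 (1979), 293--319.
\bibitem{SVZ} G. Spadaro, G. Verzini and A. Zilio, Selection of the angular speed of rotating waves in segregated reaction-diffusion systems with asymmetric competition, arXiv:2606.28203.
\bibitem{Ta} C.H. Taubes, The zero loci of $\mathbb Z/2$ harmonic spinors in dimension 2, 3 and 4, arXiv:1407.6206.
\bibitem{TT} H. Tavares and S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, {\em Calc. Var. Partial Differential Equations} 45 (2012), 273--317.
\bibitem{TVZ} S. Terracini, G. Verzini and A. Zilio, Spiraling asymptotic profiles of competition-diffusion systems, arXiv:1707.01051.
\bibitem{WZ} K. Wang and Z. Zhang, Some new results in competing systems with many species, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 739--761.
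\bibitem{WV} Y. Wu and S. Verd\'u, MMSE dimension, {\em IEEE Trans. Inform. Theory} 57 (2011), 4857--4879.
\end{thebibliography}
\end{document}
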